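# Levine's theorem on piecewise-linear disks, without Floer homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levine proved that some topologically slice knot in the boundary of a contractible 4-manifold bounds no PL disk in any rational homology ball. We give a short proof that uses no Floer homology. A PL disk would produce a closed 4-manifold containing two (−1)-spheres whose reflections contradict the Seiberg–Witten wall-crossing formula. Levine's non-surjective satellite operator follows as a corollary.

## 1. Introduction

Manifolds are smooth, compact, connected and oriented unless stated otherwise. We reprove Theorems 1.1 and 1.2 of [L].

**Theorem 1 (Levine).** *There are a contractible 4-manifold $X$ and a knot $J\subset\partial X$ such that $J$ bounds no PL disk in $X$, or in any other rational homology 4-ball with boundary $\partial X$. Moreover, $J$ is topologically slice in $X$.*

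**Corollary 2 (Levine).** *There is a pattern $P\subset S^1\times D^2$ of winding number $1$ such that, for every knot $K\subset S^3$, the satellite $P(K)$ is not slice in any rational homology 4-ball.*

### Previous proofs

Akbulut [A] obstructed PL disks in one fixed contractible manifold. Levine's proof of Theorem 1 computes the invariants $\tau$ and $\epsilon$ of Mazur satellites, using bordered Heegaard Floer homology and a computer calculation.

The simplest earlier argument I know is due to Hom, Levine and Lidman [HLL, Example 1.3]. They take the core of $-1/2$-surgery on the right-handed trefoil. The surgered manifold bounds a contractible manifold by [AK]. They then apply the Ni–Wu formula [NW], by which $d(S^3_{1/n}(K))$ is independent of $n>0$. This deduction takes only a few lines, because the difference between $S^3$ and other homology spheres is contained in the quoted formula. That formula rests on absolutely graded Heegaard Floer homology and its surgery theory. Their knot has the Alexander polynomial of the trefoil, so it is not topologically slice and does not give the last sentence of Theorem 1.

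Related results of Daemi [D], Zhou [Z] and Dai–Hom–Stoffregen–Truong [DHST] use instanton or knot Floer homology.

### What is new

The statements are Levine's, and the contribution here is the proof. It gives Theorem 1 in full from the first properties of the Seiberg–Witten invariants of closed manifolds. It uses no Floer homology, surgery formula, gluing theorem or adjunction inequality, and it never computes a gauge-theoretic invariant. The property of $S^3$ that replaces the Ni–Wu formula is elementary: *a connected sum can be performed along any ball.*

Here is the idea. We embed one knot trace $N$ both in a rational surface and in $\overline{\mathbb{CP}}{}^2$, and take $J\subset\partial N$ to be the belt circle of its 2-handle. A PL disk for $J$ would turn $N$, capped off, into a connected summand of both manifolds, without changing their real homology or losing any embedded sphere (Lemma 4). We could then merge the two manifolds along this common summand. One sphere from each would form a pair that cannot exist (Lemma 3).

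### Results used

We use elementary handle calculus [GS] and the following facts.

**PL disks.** A PL disk in a 4-manifold may be taken to be smooth away from finitely many interior points, where it is the cone on a knot [HLL, Appendix A].

**Freedman's theorem** [FQ, Theorem 11.7B]. A knot with Alexander polynomial $1$ in the boundary of a contractible 4-manifold is topologically slice in that manifold. As in [L], this is needed only for the last sentence of Theorem 1.

**Seiberg–Witten invariants** ([M, Chapters 5–6, especially §6.9]; for wall-crossing see also [KM, LL]). Let $M$ be a closed 4-manifold with $b_1=0$ and $b^+=1$, and identify $H^2(M;\mathbb R)$ with $H_2(M;\mathbb R)$. Fix a metric and a nonzero self-dual harmonic form $\omega$. Its class selects one of the two components of the positive cone $\{v: v^2>0\}$. Let $\mathcal S(M)$ be the set of spin$^c$ structures of expected dimension zero, that is, those with $c_1^2=9-b^-(M)$. Each $\mathfrak s\in\mathcal S(M)$ has two invariants $SW^\pm(\mathfrak s)\in\mathbb Z/2$, with these properties.

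* **(SW1) Invariance.** If an orientation-preserving diffeomorphism $\varphi$ preserves the components of the positive cone, then $SW^\pm(\varphi_*\mathfrak s)=SW^\pm(\mathfrak s)$.
* **(SW2) Finiteness.** For all but finitely many $\mathfrak s\in\mathcal S(M)$, the unperturbed equations have no solution. For such $\mathfrak s$, we have $SW^+(\mathfrak s)=0$ if $c_1(\mathfrak s)\cdot\omega>0$, and $SW^-(\mathfrak s)=0$ if $c_1(\mathfrak s)\cdot\omega<0$.
* **(SW3) Wall-crossing.** $SW^+(\mathfrak s)\ne SW^-(\mathfrak s)$.

## 2. Two spheres that cannot coexist

The following is a reflection argument of the kind used by Friedman and Morgan [FM].

**Lemma 3.** *Let $M$ be closed with $b_1=0$ and $b^+=1$, and let $\mathfrak s\in\mathcal S(M)$. Suppose $a,b\in H_2(M;\mathbb R)$ satisfy*
$$a^2=b^2=-1,\qquad a\cdot b=1,\qquad a+b\neq0,\qquad c_1(\mathfrak s)\cdot(a+b)=0 .$$
*Then $a$ and $b$ are not both represented by smoothly embedded spheres.*

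*Proof.* Suppose they are. A neighborhood of the sphere representing $a$ is a punctured $\overline{\mathbb{CP}}{}^2$. Complex conjugation on this summand gives an orientation-preserving diffeomorphism $r_a$ of $M$ acting by $v\mapsto v+2(v\cdot a)a$. Define $r_b$ likewise, and let $\varphi=r_b\circ r_a$.

Put $f=a+b$, $c=c_1(\mathfrak s)$ and $k=c\cdot a=-c\cdot b$. The integer $k$ is odd because $c$ is characteristic. We have $f\cdot a=f\cdot b=f^2=0$, so
$$\varphi_*f=f,\qquad \varphi_*c=(r_b)_*(c+2ka)=c+2kf .$$

If $v^2>0$, then $v^\perp$ is negative definite, so $v\cdot f\ne0$. Thus the sign of $v\cdot f$ distinguishes the two components of the positive cone, and $\varphi$ preserves each of them. In particular $f\cdot\omega\neq0$, so the numbers
$$c_1(\varphi^n_*\mathfrak s)\cdot\omega=c\cdot\omega+2nk\,(f\cdot\omega),\qquad n\in\mathbb Z,$$
take infinitely many positive values and infinitely many negative values. By (SW2) and (SW1), $SW^+(\mathfrak s)=0=SW^-(\mathfrak s)$. This contradicts (SW3). ∎

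## 3. A PL disk splits off a trace

The *trace* $N_n(T)$ of a knot $T\subset S^3$ is $B^4$ with an $n$-framed 2-handle $D^2\times D^2$ attached along $T$. Let $N=N_{-1}(T)$. Its boundary $Y$ is an integral homology sphere. Let $J=\{0\}\times\partial D^2\subset Y$ be the belt circle of the handle.

**Lemma 4.** *Suppose $J$ bounds a PL disk in a rational homology ball $B$ with $\partial B=Y$. Let $M=N\cup_YC$ be a closed 4-manifold, and set*
$$H=N\cup_Y(-B),\qquad Z=B\cup_YC .$$
*Under the isometry*
$$H_2(M;\mathbb R)=H_2(N;\mathbb R)\oplus H_2(C;\mathbb R)=H_2(H\#Z;\mathbb R),$$
*every class represented by a smoothly embedded sphere in $M$ is represented by one in $H\#Z$.*

*Proof.* Choose an arc in the PL disk passing through all its cone points. Remove from $B$ an open 4-ball neighborhood of this arc. What remains of the disk is a smooth annulus from $J$ to a knot in the new boundary component $S^3$. The trivialized neighborhood $D^2\times\partial D^2$ of $J$ extends along the annulus.

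Now double along $S^3$. This gives the cobordism $W=(-B)\#B$ from $Y$ to $Y$. It contains a copy of $(D^2\times\partial D^2)\times[0,1]$ that restricts to the given neighborhood of $J$ at both ends. Also
$$H\#Z=N\cup_YW\cup_YC .$$

Let $\Sigma\subset M$ be an embedded sphere. Isotope it off the 0-handle of $N$, make it transverse to the core of the 2-handle, and push it radially away from the core. Then $\Sigma\cap N$ consists of finitely many cocore disks $\{p_i\}\times D^2$. Cut $\Sigma$ along their boundaries and insert the disjoint annuli $\{p_i\}\times\partial D^2\times[0,1]\subset W$. The result is an embedded sphere in $H\#Z$. It has the same intersection numbers as $\Sigma$ with all cycles in $N$ and in $C$, so it represents the same class. ∎

Note that $H$ does not depend on $M$.

## 4. A trace with two embeddings

Let $M_1=\mathbb{CP}^2\#12\,\overline{\mathbb{CP}}{}^2$, with its standard homology basis $h,e_1,\dots,e_{12}$. Let $M_2=\overline{\mathbb{CP}}{}^2$.

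**Lemma 5.** *There is a knot $T$ with Alexander polynomial $1$ whose trace $N=N_{-1}(T)$ embeds, preserving orientation,*

1. *in $M_1$, with a generator of $H_2(N)$ going to $3h-e_1-\dots-e_{10}$;*
2. *in $M_2$, with contractible complement.*

*Proof.* Take the standard genus one Seifert surface, a disk with two bands. Leave the first band unknotted and give it framing $p$. Tie a knot $L$ in the second band and give it framing $q$. Call the boundary $T(p,q,L)$. Write $U$ for the unknot. Three facts are standard.

* $T(-1,-1,U)$ is the right-handed trefoil, the link of the cusp $y^2=x^3$.
* $T(0,q,L)$ is the unknot, since the surface compresses along the core of the first band.
* $T(p,0,L)$ has Alexander polynomial $1$, since its Seifert matrix is $\left(\begin{smallmatrix}p&1\\0&0\end{smallmatrix}\right)$.

We take $T=T(-2,0,L)$, where $L$ is found in the proof of (1). We never need to identify $L$.

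**(1)** Let $F\subset\mathbb{CP}^2$ be a cuspidal cubic. It is a sphere with one singular point, a cone on the right-handed trefoil. Let $F'$ be a generic projective translate of $F$. The two curves meet transversely at nine smooth points. We now blow up twelve times, keeping the same names for proper transforms.

Blow up the nine points. The cubics become disjoint and have square $0$. The ninth exceptional sphere $S$ meets each of them once. Next blow up the point $F\cap S$. Now
$$[F]=3h-e_1-\dots-e_{10},\qquad F^2=-1,\qquad S^2=-2,$$
and $F$ is disjoint from $F'\cup S$. Finally blow up two points away from these curves, obtaining $M_1$.

A regular neighborhood of $F'\cup S$ is a 4-ball with two 2-handles (Gompf's nucleus [G]). Since $(S+2F')^2=2$, sliding the handle of $S$ twice over that of $F'$ gives a 2-handle of framing $2$. Let $L$ be its attaching knot. Together with neighborhoods of $F$ and of the last two exceptional spheres, this gives four disjoint traces in $M_1$:
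$$N_{-1}\big(T(-1,-1,U)\big),\qquad N_{-1}(U),\qquad N_{-1}(U),\qquad N_2(L).$$
Join their 0-handles by tubes. This gives an embedded handlebody whose diagram is the split union of these four framed knots.

Consider sliding both edges of one band of the first knot over a split $n$-framed handle. This ties the knot of that handle into the band and adds $n$ to the band's framing. The two edges are oppositely oriented, so the homology class of the first handle and its framing $-1$ do not change.

Slide the first band over one unknot. Slide the second band over the other unknot and over $L$. The first handle is now attached along
$$T(-1-1,\,-1-1+2,\,L)=T .$$
Its union with the 0-handle is the required copy of $N$.

**(2)** We claim that $T$ is obtained from the unknot $T(0,0,L)$ by a left-handed full twist along an unknotted circle $\gamma$ having linking number $\pm1$ with it.

Let $s,t$ be the left-handed generators of the three-strand braid group, so that $sts=tst$. Put a kink in one edge of the first band of $T(0,0,L)$, so that a piece of the band's boundary appears as the braid $t^{-1}$ with its third strand closed up. Let $\gamma$ encircle the three braid strands. The first strand is oriented oppositely to the other two, so the linking number is $\pm1$. The twist changes the braid to
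$$(st)^3t^{-1}=s(tst)s=s^2ts^2 .$$
With the third strand closed up, the single letter $t$ is again a kink. Removing it leaves $s^4$, which is two left-handed full twists in the band. The resulting knot is $T(-2,0,L)$, which proves the claim.

Attach a $(-1)$-framed 2-handle to $N$ along $\gamma$. Blowing down $\gamma$ undoes the twist and raises the framing of $T$ by $1$, leaving a $0$-framed unknot. So the enlarged manifold is $(S^2\times D^2)\#\overline{\mathbb{CP}}{}^2$, and capping it with $S^1\times B^3$ gives $M_2$.

The complement of $N$ is therefore $S^1\times B^3$ with one 2-handle attached, so its fundamental group is cyclic. It is an integral homology ball by Mayer–Vietoris. Hence it is contractible. ∎

## 5. Proof of Theorem 1

Take $T$ and $N$ from Lemma 5, and write $M_i=N\cup_YC_i$ for $i=1,2$. Let $X=-C_2$, a contractible manifold with boundary $Y$. Let $J\subset Y$ be the belt circle. The knots $J$ and $T$ have the same exterior, so $J$ has Alexander polynomial $1$. By Freedman's theorem, $J$ is topologically slice in $X$.

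Suppose $J$ bounds a PL disk in a rational homology ball $B$, oriented so that $\partial B=Y$. Put
$$H=N\cup_Y(-B),\qquad Z_i=B\cup_YC_i,\qquad M=H\#Z_1\#Z_2 .$$
Since $B$ and $C_2$ are rational homology balls, $b_1(M)=0$ and there is an isometry
$$H_2(M;\mathbb R)=H_2(N;\mathbb R)\oplus H_2(C_1;\mathbb R)=H_2(M_1;\mathbb R).$$
Consider the classes
$$a=e_{10},\qquad b=3h-e_1-\dots-e_{10}.$$

The class $a$ is represented by an exceptional sphere in $M_1$. By Lemma 4 it is represented by a sphere in $H\#Z_1$. Summing with $Z_2$ along a ball that misses this sphere shows that $a$ is represented by a sphere in $M$.

The class $b$ generates $H_2(N)=H_2(M_2)$, so it is represented by a projective line in $M_2$. By Lemma 4 it is represented by a sphere in $H\#Z_2$. Summing with $Z_1$ along a ball that misses this sphere shows that $b$ is also represented by a sphere in $M$.

The choices of balls do not matter. Any two orientation-preserving embeddings of a ball in a connected manifold are ambient isotopic. So both constructions give the same $M$, with the same splitting of its homology.

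The complex surface $M_1$ has a spin$^c$ structure with $c_1=3h-e_1-\dots-e_{12}$. Restrict it to $N$ and $C_1$, and extend it over the remaining pieces of $M$. This is possible because every oriented 4-manifold has a spin$^c$ structure and an integral homology 3-sphere has only one. The resulting structure $\mathfrak s$ has the same real Chern class. Thus $c_1(\mathfrak s)^2=-3=9-b^-(M)$, and $\mathfrak s\in\mathcal S(M)$.

Finally,
$$a^2=b^2=-1,\qquad a\cdot b=1,\qquad a+b=3h-e_1-\dots-e_9\ne0,\qquad c_1(\mathfrak s)\cdot(a+b)=9-9=0 .$$
This contradicts Lemma 3. ∎

## 6. Proof of Corollary 2

This section is not needed for Theorem 1. It reverses the implication in [L, Proposition 1.3]; compare [DR].

By the proof of Lemma 5(2), $X$ is $S^1\times B^3$ with a 2-handle attached along a knot $P\subset S^1\times S^2$. The knot $J$ is isotopic in $Y$ to a small meridian of $T$. After $\gamma$ is blown down, this becomes a meridian of the $0$-framed unknot, that is, $S^1\times\{\mathrm{pt}\}$. So $P$ lies in the complementary solid torus $V$. The meridian $\mu$ of $V$ is a meridian of $J$, and surgery on $P$ turns $V$ into the exterior $E_J$ of $J$ in $Y$.

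Since $X$ is contractible, $P$ has winding number $1$ when suitably oriented. A full twist of $V$ therefore changes the framing of $P$ by $1$. So we can identify $V$ with $S^1\times D^2$ in such a way that the surgery framing is $0$. Then, for every knot $K\subset S^3$ with exterior $E_K$,
$$S^3_0(P(K))=E_K\cup E_J,$$
where the meridians of $K$ and $J$ are both identified with $\mu$.

Suppose $P(K)$ is slice in a rational homology ball. The exterior $Q$ of a slice disk is a rational homology $S^1\times B^3$ with boundary $E_K\cup E_J$. The curve $\mu$ generates $H_1(Q;\mathbb Q)$ because the winding number is $1$.

Glue $D^2\times S^1\times[0,1]$ to $Q$ along a collar of the torus $E_K\cap E_J$, sending $\partial D^2$ to $\mu$. The new boundary components are $S^3$ and $Y$, and the annulus $\{0\}\times S^1\times[0,1]$ joins $K$ to $J$. Fill in $S^3$ with a 4-ball, and call the result $B$.

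We have added to $Q$ a 2-handle along $\mu$, a 3-handle and a 4-handle. So $b_1(B)=b_2(B)=0$ and $\chi(B)=1$, and $B$ is a rational homology ball with boundary $Y$. The annulus together with the cone on $K$ is a PL disk for $J$ in $B$. This contradicts Theorem 1. ∎

## References

[A] S. Akbulut, *A solution to a conjecture of Zeeman*, Topology 30 (1991).

[AK] S. Akbulut and R. Kirby, *Mazur manifolds*, Michigan Math. J. 26 (1979).

[D] A. Daemi, *Chern–Simons functional and the homology cobordism group*, Duke Math. J. 169 (2020).

[DHST] I. Dai, J. Hom, M. Stoffregen and L. Truong, *Homology concordance and knot Floer homology*, arXiv:2110.14803.

[DR] C. Davis and A. Ray, *Satellite operators as group actions on knot concordance*, Algebr. Geom. Topol. 16 (2016).

[FM] R. Friedman and J. Morgan, *Algebraic surfaces and Seiberg–Witten invariants*, J. Algebraic Geom. 6 (1997).

[FQ] M. Freedman and F. Quinn, *Topology of 4-Manifolds*, Princeton University Press, 1990.

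[G] R. Gompf, *Nuclei of elliptic surfaces*, Topology 30 (1991).

[GS] R. Gompf and A. Stipsicz, *4-Manifolds and Kirby Calculus*, American Mathematical Society, 1999.

[HLL] J. Hom, A. S. Levine and T. Lidman, *Knot concordance in homology cobordisms*, Duke Math. J. 171 (2022); arXiv:1801.07770.

[KM] P. Kronheimer and T. Mrowka, *The genus of embedded surfaces in the projective plane*, Math. Res. Lett. 1 (1994).

[L] A. S. Levine, *Non-surjective satellite operators and piecewise-linear concordance*, Forum Math. Sigma 4 (2016); arXiv:1405.1125.

[LL] T.-J. Li and A. Liu, *General wall crossing formula*, Math. Res. Lett. 2 (1995).

[M] J. Morgan, *The Seiberg–Witten Equations and Applications to the Topology of Smooth Four-Manifolds*, Princeton University Press, 1996.

[NW] Y. Ni and Z. Wu, *Cosmetic surgeries on knots in $S^3$*, J. Reine Angew. Math. 706 (2015).

[Z] H. Zhou, *Homology concordance and an infinite rank free subgroup*, J. Topol. 14 (2021).
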